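# Bin packing with chance constraints: an approximation scheme and a 1.68-competitive online algorithm

Claude

*Autonomous unpublished manuscript*

## 1. The problem and the results

Item $j$ has rational parameters $\mu_j,b_j\ge0$, not both zero. A set $S$ of items is *feasible* if
$$\mu(S)+\sqrt{b(S)}\le 1,$$
where $\mu(S)=\sum_{j\in S}\mu_j$; other quantities extend to sets in the same way. Every single item is feasible. The task is to partition the items into the minimum number $\mathrm{OPT}$ of feasible sets, called bins.

This is the normalized submodular bin packing problem (SMBP) of Cohen, Keller, Mirrokni and Zadimoghaddam [1]. It is equivalent to packing independent Gaussian items with a prescribed overflow probability below $1/2$.

**Previous results.** Cohen et al. prove that online First-Fit uses at most $\frac94\mathrm{OPT}+1$ bins, and they obtain $2\,\mathrm{OPT}+11$ offline. The best bounds I know are those of Breitgand and Epstein [2]: ratio $2+\varepsilon$ online and $2$ offline (see also the overview in [3]). The scheme of Li and Yuan [4] for general distributions relaxes both the capacity and the overflow probability, so it does not apply here.

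Classical bin packing is the case $b\equiv0$. Its optimal asymptotic online ratio lies between $1.54278$ [5] and $1.57829$ [6]. A recent preprint [7] lowers the upper bound to $1.57822$.

**New results.** All algorithms below are deterministic and satisfy the constraint exactly.

**Theorem 1 (online).** There is a polynomial-time online algorithm that uses at most $1.68\,\mathrm{OPT}+O(1)$ bins.

**Theorem 2 (offline).** For every $\varepsilon>0$, a packing into at most $(1+\varepsilon)\mathrm{OPT}+1$ bins can be found in time $f(\varepsilon)L^{O(1)}$, where $L$ is the input length and $f$ is computable. Consequently there are polynomial-time algorithms using $\mathrm{OPT}+o(\mathrm{OPT})$ bins and using at most $\frac32\mathrm{OPT}$ bins.

The absolute ratio $3/2$ is optimal unless P = NP, by the usual reduction from Partition. The asymptotic statement also cannot be improved much.

**Theorem 3.** Unless P = NP, no polynomial-time algorithm uses at most $\mathrm{OPT}+\mathrm{OPT}^{1-c}$ bins for a fixed $c>0$. Nor can $(1+\varepsilon)\mathrm{OPT}+\mathrm{poly}(1/\varepsilon)$ be achieved in time $\mathrm{poly}(L,1/\varepsilon)$.

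**Theorem 4.** Every deterministic online algorithm has asymptotic ratio at least $(309-\sqrt{30801})/84>1.589$.

Thus the offline approximation ratio is settled, both absolutely and asymptotically. The optimal deterministic online ratio lies in $(1.589,1.68]$, so online SMBP is strictly harder than classical online bin packing. The additive constant in Theorem 1 and the function $f$ are very large, and I have not optimized them.

## 2. Geometry of the constraint

Define the *volume* $v_j=\mu_j+b_j$ and the line $\ell_j(u)=2u\mu_j+b_j$. Write $\ell_S=\sum_{j\in S}\ell_j$.

Each item can be written uniquely as $(\mu_j,b_j)=g_j(1-\tau_j,\tau_j^2)$, with *mass* $g_j>0$ and *direction* $\tau_j\in[0,1]$. Then
$$\ell_j(u)=g_j\bigl(u(2-u)+(u-\tau_j)^2\bigr).\tag{1}$$
Part (a) below and the mass bound in (d) are from [1].

**Lemma 5.** Let $x=\mu(S)$ and $y=b(S)$.

(a) If $S$ is feasible, then $v(S)\le1$. If $v(S)\le 3/4$, then $S$ is feasible.

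(b) $S$ is feasible if and only if $x\le1$ and $\ell_S(u)\le u(2-u)$ for some $u\in[0,1]$. When $u>0$, the second condition implies the first.

(c) Let $S$ be feasible and $0<d\le1$. If $\mu(S')\le x+d$, $b(S')\le y+d$ and $v(S')\le v(S)-3\sqrt d$, then $S'$ is feasible.

(d) A feasible set has mass at most $1$. A set of mass exactly $1$ is feasible if and only if all its directions are equal.

*Proof.* (a) On $[0,1]$ we have $y\le\sqrt y\le y+\frac14$.

(b) Use the identity $\ell_S(u)-u(2-u)=(u-(1-x))^2+y-(1-x)^2$. For $u>0$, the inequality $2ux\le u(2-u)$ gives $x\le1$.

(c) Either $\mu(S')\le x-\sqrt d$, or $b(S')\le y-2\sqrt d\le y-2d$. In the first case use $\sqrt{y+d}\le\sqrt y+\sqrt d$. In the second, $y\le1$ gives $\sqrt{b(S')}\le\sqrt y-d$.

(d) Take $u$ from (b). If $u>0$, summing (1) gives $g(S)\le1$, with equality only if every $\tau_j=u$. If $u=0$, then every $\tau_j=0$ and $g(S)=x\le1$. Conversely, mass $1$ and a common direction $\tau$ give $x+\sqrt y=(1-\tau)+\tau=1$. ∎

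## 3. The online algorithm: proof of Theorem 1

We combine classification by variance-to-mean ratio [1, 2] with harmonic classes and reserved bins [8, 9]. By Lemma 5(d), items of mass near $1/2$ cannot safely be rounded. We therefore pair large items using the exact feasibility test.

### Sizes and colours

Let $\delta=10^{-4}$. The *size* of item $j$ is
$$s_j=\min_{u\in\{\delta,2\delta,\dots,1\}}\frac{\ell_j(u)}{u(2-u)},$$
and its *colour* is a minimizing $u$. We use three facts.

* **(S1)** Items of one colour with total size at most $1$ are feasible, by Lemma 5(b).
* **(S2)** A feasible set has size at most $1+\delta$. Indeed, some grid point has $|u-\tau_j|\le\delta$, and $u(2-u)\ge\delta$. So (1) gives $s_j\le(1+\delta)g_j$, and Lemma 5(d) applies.
* **(S3)** $s_j\le2v_j$, by taking $u=1$.

An item is *big* if $s_j>1/2$, *medium* if $1/3<s_j\le1/2$, and *small* otherwise.

### The algorithm

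1. For $3\le i<1/\delta$, an item with $1/(i+1)<s_j\le1/i$ has *type* $i$. Pack the items of each colour and type $i$ separately, $i$ per bin.
2. Pack the items with $s_j\le\delta$ by Next-Fit on sizes, separately for each colour.
3. The *class* of a medium item consists of its colour and the pair $(\lfloor\mu_j/\delta\rfloor,\lfloor b_j/\delta\rfloor)$. In each class, the first two of every 17 items are *red* and the rest are *blue*. Pack the blue items of each class two per bin.
4. Big and red items go to a separate pool of bins. An arriving item joins a pool bin holding exactly one item, provided the two are feasible together and are not both red. If there is no such bin, it opens a new pool bin.

All bins are feasible, by (S1) or by the explicit test.

Call a pool item *lone* if it is alone in its bin at the end. Rule 4 implies:

> (∗) A lone big item is not feasible together with any other lone item.

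Otherwise the later of the two would not have opened a bin.

### Weights

Call a medium class *heavy* if it contains a lone red item, and *light* otherwise. Assign weights as follows.

| Item | Weight $w_j$ |
|---|---|
| lone big | $1$ |
| other big | $0.679$ |
| medium, heavy class | $0.559$ |
| medium, light class | $0.479$ |
| type $i$ | $1/i$ |
| size at most $\delta$ | $s_j/(1-\delta)$ |

The algorithm uses at most $\sum_jw_j+O(1)$ bins. For small items this holds because each bin has weight at least $1$, except for the last bin of each of the constantly many categories.

For the remaining bins, charge each big item its weight, each blue item $1/2$, each lone red item $1$, and each other red item $0.321$. This pays for all pool bins and all complete blue bins. Up to $O(1)$ per class, the average charge of a medium item is at most
$$\tfrac{15}{34}+\tfrac2{17}<0.559\quad\text{(heavy class)},\qquad \tfrac{15}{34}+\tfrac2{17}(0.321)<0.479\quad\text{(light class)}.$$
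There are constantly many classes, so the claim follows.

It remains to show that $w(S)\le1.68$ for every feasible $S$. The ratio $w_j/s_j$ is at most $4/3$ for small items, $1.677$ for medium items, and $1.358$ for big items that are not lone. By (∗), $S$ contains at most one lone big item.

*Case 1: no lone big item.* Then $w(S)\le1.677(1+\delta)<1.68$.

*Case 2: a lone big item and no medium item.* Then $w(S)\le1+1.358(\frac12+\delta)<1.68$.

*Case 3: a lone big item $a$ and a medium item $j$.* The set $F=S\setminus\{a,j\}$ has size less than $\frac16+\delta$. If $F$ has an item of type 5, the rest of $F$ has size below $\delta$, so $w(F)\le\frac15+2\delta$. Otherwise $w(F)\le\frac76(\frac16+\delta)<\frac15$.

If the class of $j$ is light, then $w(S)\le1+0.479+0.2002<1.68$.

If the class is heavy, let $j'$ be a lone red item in it. Each coordinate of $j'$ is within $\delta$ of that of $j$. By (∗), $\{a,j'\}$ is infeasible, so Lemma 5(c) forces $v(F)<3\sqrt\delta+2\delta=0.0302$. By (S3), $w(F)\le\frac83v(F)<0.081$. Hence $w(S)\le1+0.559+0.081<1.68$.

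Summing over the bins of an optimal packing proves Theorem 1. ∎

## 4. The approximation scheme: proof of Theorem 2

The main step is the following.

**Proposition 6.** Let $k$ and $1/\gamma$ be positive integers. Suppose there are $n$ items and every feasible set has at most $k$ items. Then a packing into at most $\mathrm{OPT}+7\gamma n$ bins can be found in time $f(k,\gamma)L^{O(1)}$.

As noted in [1], classical rounding fails because the items have no total order by size. We instead give each bin its own order, in which any item can be replaced by an earlier one. Positions in bins then fall into two kinds. *Shallow* positions interact only within blocks of constant size, which can be enumerated. *Deep* positions are filled by a matching. That matching has so few relevant Hall conditions that one rounding can nearly preserve them all.

### 4.1 Proposition 6 implies Theorem 2

Assume $\varepsilon\le1$. Put $\varepsilon'=\varepsilon/4$, choose an integer $q\ge(18/\varepsilon')^2$, and set $\eta=q^{-2}$ and $d=3/q$.

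Call an item *tiny* if $v_j\le\eta$. Divide the tiny items into $q$ classes according to $\mu_j/v_j$, using intervals of length $1/q$. In each class, greedily glue items into *bundles* of volume in $[\eta,2\eta]$, with at most one smaller bundle left over.

Let $I'$ consist of the bundles and the non-tiny items. By Lemma 5(a), a feasible subset of $I'$ has at most $k=q^2+q$ members. We claim that
$$\mathrm{OPT}(I')\le(1+\varepsilon')\mathrm{OPT}+1.\tag{2}$$

Take an optimal packing, and let $z_{Bh}$ be the volume of tiny class-$h$ items in bin $B$. Remove all tiny items. Hand out the class-$h$ bundles bin by bin, moving on once $B$ has received volume at least $z_{Bh}$. Every bundle is placed, and $B$ receives at most $z_{Bh}+2\eta$ from class $h$. Compared with the original bin, each of $\mu(B)$, $b(B)$ and $v(B)$ has grown by at most $1/q+2q\eta=d$.

From each bin, remove bundles until the removed volume reaches $4\sqrt d$ or no bundles remain. The bin is then feasible, by Lemma 5(c) or because it is a subset of the original bin. The volume removed per bin is at most $4\sqrt d+2\eta\le9/\sqrt q$.

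Pack the removed bundles by Next-Fit with volume limit $3/4$. Every new bin except the last has volume at least $1/2$. This adds at most $18\,\mathrm{OPT}/\sqrt q+1$ bins and proves (2).

Apply Proposition 6 to $I'$ with $\gamma\le\varepsilon'/(7k)$. Since $|I'|\le k\,\mathrm{OPT}(I')$ and $\mathrm{OPT}\ge1$, the number of bins is at most
$$(1+\varepsilon')\bigl((1+\varepsilon')\mathrm{OPT}+1\bigr)\le(1+\varepsilon)\mathrm{OPT}+1.$$

Letting $\varepsilon\to0$ sufficiently slowly with the number of items gives $\mathrm{OPT}+o(\mathrm{OPT})$ in polynomial time. For the ratio $3/2$, first test whether one bin suffices. If not, use $\varepsilon=0.1$, noting that $\lfloor1.1m+1\rfloor\le\frac32m$ for integers $m\ge2$.

The rest of this section proves Proposition 6.

### 4.2 Orders and chains

Number the items so that $\mu_1\ge\dots\ge\mu_n$. The crossing points of distinct lines $\ell_j$ cut $[0,1]$ into $O(n^2)$ closed intervals of positive length. Index these from left to right by *times* $t$.

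Let $<_t$ order the items by the value of $\ell_j$ at the midpoint of interval $t$, with identical lines ordered by index. Since slopes do not increase with the index:

> **(SC)** Let $i<j$. If $j<_ti$, then the same holds at all later times. If $i<_tj$, then the same holds at all earlier times.

In particular, the index of the $<_t$-first element of any fixed set is nondecreasing in $t$.

Call $S$ *$t$-feasible* if the conditions of Lemma 5(b) hold for some $u$ in interval $t$. This can be tested by minimizing a rational quadratic. A set is feasible exactly when it is $t$-feasible for some $t$.

**Lemma 7 (exchange).** Let $S$ be $t$-feasible. Any set $S'$ obtained by deleting items of $S$ and replacing others by $<_t$-earlier items is $t$-feasible.

*Proof.* If $i<_tj$, then $\ell_i\le\ell_j$ throughout interval $t$. So the same $u$ satisfies $\ell_{S'}(u)\le u(2-u)$, which suffices if $u>0$. If $u=0$, all items of $S$ and $S'$ have $b_j=0$. The order $<_t$ sorts such items by $\mu_j$, so $\mu(S')\le\mu(S)\le1$. ∎

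A set $A$ is a *chain* if each of its elements is $<_t$-first in $A$ at some time $t$. We list chains in index order.

**Lemma 8.**

(a) A largest chain in a given set can be found in polynomial time.

(b) Every $<_t$-prefix of a chain is an interval of that chain.

*Proof.* (a) The set $\{a_1<\dots<a_r\}$ is a chain if and only if there are times $t_1<\dots<t_r$ with
$$a_i<_{t_i}a_{i+1}\quad\text{and}\quad a_{i+1}<_{t_{i+1}}a_i\qquad(1\le i<r).$$
For necessity, let $t_i$ be a time at which $a_i$ is first. For sufficiency, (SC) gives $a_i<_{t_i}a_{i+1}<_{t_i}a_{i+2}<_{t_i}\cdots$ and $a_i<_{t_i}a_{i-1}<_{t_i}\cdots$. A largest chain is therefore given by a longest path in an acyclic graph on pairs (item, time).

(b) Let $h<i<j$. By (SC), $a_i<_ta_h$ when $t\ge t_i$, and $a_i<_ta_j$ when $t\le t_i$. So a prefix containing $a_h$ and $a_j$ also contains $a_i$. ∎

Let $C\subseteq W$ be sets of items. The *neighbours* of $j\in W\setminus C$ are its predecessor and successor in $C$ in index order, where these exist. Define
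$$U_W(C)=\{j\in W\setminus C:\ \text{for some } t,\ j \text{ precedes all its neighbours in } <_t\}.$$

**Lemma 9.** Let $U$ be a union of prefixes of $W$, taken in possibly different orders $<_t$. Then $U=U_W(C)$ for some chain $C\subseteq W$.

*Proof.* Let $C$ be the set of elements that are first in $W\setminus U$ at some time. It is a chain. If $C$ is empty, then $U=W=U_W(C)$. Assume it is not.

An element of $U$ lies in a prefix disjoint from $W\setminus U$. It thus precedes all of $C$ at some time, so $U\subseteq U_W(C)$.

Conversely, suppose $j$ precedes its neighbours $c<j<c'$ at time $t$. Let $r<r'$ be times at which $c$ and $c'$, respectively, are first in $W\setminus U$.

* If $t\le r$, then $j<_rc$ by (SC).
* If $t\ge r'$, then $j<_{r'}c'$ by (SC).
* If $r<t<r'$, then the first element of $W\setminus U$ at time $t$ is $c$ or $c'$.

In each case $j$ strictly precedes the first element of $W\setminus U$ at some time, so $j\in U$. If a neighbour is missing, the same argument applies with $r=-\infty$ or $r'=+\infty$. ∎

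### 4.3 Groups, blocks and patterns

**Constants.** For a positive integer $K$, put
$$M=2K^2/\gamma,\qquad D=kM,\qquad\theta=\gamma/(K+1).$$
Choose an integer $K^+\ge\max(4,K+1)$ such that
$$H(2/K^+)\le\theta^2/(4D^2),\tag{3}$$
where $H$ is the binary entropy in natural units. Define $K_0=1$ and $K_{i+1}=K_i^+$ for $0\le i<1/\gamma$. These numbers depend only on $k$ and $\gamma$.

**Groups.** Partition the items into chains $A_1,A_2,\dots$ by repeatedly removing a largest chain. Their sizes are nonincreasing; pad the sequence with empty sets. The *depth* of an item at time $t$ is its rank under $<_t$ within its own chain.

For the analysis, fix an optimal packing, and for each bin a time $t$ at which it is $t$-feasible. Each item now has a chain number and a depth at the time of its bin. By averaging, there is an $i<1/\gamma$ for which at most $2\gamma n$ items have either number in $(K_i,K_{i+1}]$. Call these items *exceptional*. The algorithm tries every $i$ and keeps the best packing, so we analyse this $i$ and write $K=K_i$.

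If $n<4D^2\ln(K+2)/\theta^2$, solve the instance by exhaustive search. Assume otherwise.

Let $W=\bigcup_{h>K^+}A_h$. Every chain in $W$ has at most $n/K^+$ elements. The *groups* are the $K+1$ sets $A_1,\dots,A_K,W$.

**Blocks.** For nonempty $A_h$ with $h\le K$, let $p_h(t)$ be the position in $A_h$ of its $<_t$-first element. The *lifetime* of the item at position $p$ is
$$\{t:|p-p_h(t)|<K\}.$$
This is a nonempty interval of times, since $p_h$ is monotone and takes every position. By Lemma 8(b), it contains every time at which the item has depth at most $K$. Each time belongs to at most $2K^2$ lifetimes.

Sort the lifetimes by left endpoint, and call every $M$-th left endpoint a *cut*. Declare exceptional also the items whose lifetime contains a cut. There are at most $2K^2n/M=\gamma n$ of them.

Every lifetime containing no cut lies in one of the gaps determined by the cuts. The items belonging to one gap form a *block*. A block has at most $M$ items, and items of different blocks have disjoint lifetimes.

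**Patterns.** At time $t$, an item is

* *shallow* if it lies in a block and has depth at most $K$;
* *deep* if it lies in $W$, or if it lies in $A_1\cup\dots\cup A_K$ and has depth greater than $K^+$.

A *pattern* is a pair $(S,t)$ in which $S$ is nonempty and $t$-feasible, and every item of $S$ is shallow or deep at time $t$. The shallow items of a pattern all lie in one block, because their lifetimes contain $t$.

**Selections.** Create one *agent* for each nonempty block, and $n$ extra agents.

* An *option* of a block's agent is a collection of patterns whose shallow parts are nonempty, pairwise disjoint subsets of the block. The collection may be empty.
* An option of an extra agent is either nothing, or one pattern with no shallow items.

A *selection* $x$ chooses one option for each agent. An item may occur in several chosen patterns, but it occurs as a shallow item at most once.

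Let $c_j(x)$ be the number of chosen patterns containing $j$, and let
$$\sigma(x)=\sum_{(S,t)\text{ chosen}}(|S|-1),$$
both counted with multiplicity. There are at most $2n$ agents. Each contributes between $0$ and $D$ to $\sigma$, and likewise to $\sum_jc_j$.

Delete the at most $3\gamma n$ exceptional items from the fixed optimal packing. The remaining nonempty bins are patterns. They form a selection $x^*$ with
$$c_j(x^*)\le1\ \text{ for all }j,\qquad\sigma^*:=\sigma(x^*)\ge n-\mathrm{OPT}-3\gamma n.\tag{4}$$

### 4.4 A fractional selection

**Lemma 10.** In time $f(k,\gamma)L^{O(1)}$ one can find selections $x^1,\dots,x^P$ whose averages $\bar\sigma$ and $\bar c_j$ satisfy
$$\bar\sigma-\sum_je_j\ge\sigma^*-2\gamma n,\qquad\text{where } e_j=\max(0,\bar c_j-1).\tag{5}$$

*Proof.* Given prices $\pi\in[0,1]^n$, round them up to multiples of $\gamma$, obtaining $\hat\pi$. We first show how to maximize $\sigma(x)-\hat\pi\cdot c(x)$ exactly.

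The objective separates over agents. For a block, enumerate the families of disjoint nonempty subsets; their number depends only on $M$. It remains to find a best pattern with a prescribed shallow part, which may be empty.

Enumerate the time $t$ and the number of deep items used at each of the $1/\gamma+1$ prices. By Lemma 7, at each price we may take the $<_t$-first items among those deep at time $t$. So only $O(n^2)(k+1)^{1/\gamma+1}$ candidates need testing.

Comparing the maximizer $x$ with $x^*$ gives
$$\sigma(x)-\pi\cdot(c(x)-\mathbf 1)\ \ge\ \sigma^*-\hat\pi\cdot\mathbf 1+\pi\cdot\mathbf 1\ \ge\ \sigma^*-\gamma n.\tag{6}$$

Now apply projected gradient steps, as in [10]. Put $G=3nD$, $\rho=\gamma/G^2$ and $P=G^2/\gamma^2$. Start with $\pi^1=0$. In round $s$, find $x^s$ satisfying (6) for $\pi^s$, and put $z^s=c(x^s)-\mathbf 1$. Obtain $\pi^{s+1}$ by clipping $\pi^s+\rho z^s$ to $[0,1]^n$.

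Since $\|z^s\|_2\le G$, every $\pi\in[0,1]^n$ satisfies
$$\|\pi^{s+1}-\pi\|^2\le\|\pi^s-\pi\|^2+2\rho(\pi^s-\pi)\cdot z^s+\rho^2G^2.$$
Summing over $s$ gives
$$\frac1P\sum_s(\pi-\pi^s)\cdot z^s\le\frac n{2\rho P}+\frac{\rho G^2}2\le\gamma n.$$
Together with (6), this yields $\bar\sigma-\pi\cdot(\bar c-\mathbf 1)\ge\sigma^*-2\gamma n$. Take $\pi$ to be the indicator vector of $\{j:\bar c_j>1\}$. ∎

### 4.5 Rounding

Let $m=\lfloor2n/K^+\rfloor$. Let $\mathcal U$ be the following list of sets, with repetitions allowed:

* the set $U_W(C)$, for each $C\subseteq W$ with $|C|\le m$;
* the set $\{j\in A_h: |\{c\in C:c\le j\}|\text{ is odd}\}$, for each $h\le K$ and each $C\subseteq A_h$ with $|C|\le m$.

It has three properties.

**(U1)** It contains every union of prefixes of $W$, by Lemma 9. For $h\le K$, it also contains every union of intervals of $A_h$ that each have more than $K^+$ items. Indeed, such a union has at most $n/K^+$ maximal intervals.

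**(U2)** Its length is at most $(K+1)\sum_{i\le m}\binom ni\le(K+1)e^{nH(2/K^+)}$. By (3) and the lower bound on $n$,
$$\ln(|\mathcal U|+1)\le\theta^2n/(2D^2).$$

**(U3)** For positive numbers $\omega_j$, the sum $\sum_{U\in\mathcal U}\prod_{j\in U}\omega_j$ can be evaluated with polynomially many additions and multiplications. In each group, build $C$ in index order by dynamic programming, remembering its last element and its cardinality. These data and the next element of $C$ determine which intervening items belong to $U$.

**Lemma 11.** In time $f(k,\gamma)L^{O(1)}$ one can find a selection $x$ such that
$$\sigma(x)\ge\bar\sigma-\theta n,\qquad\sum_{j\in U}c_j(x)\le\bar c(U)+\theta n\quad\text{for all }U\in\mathcal U.\tag{7}$$

*Proof.* We use pessimistic estimators [11]. Each agent will take one of the $P$ options it has in $x^1,\dots,x^P$.

Consider the $|\mathcal U|+1$ statistics $-\sigma$ and $\sum_{j\in U}c_j$. For a statistic $Z$, let $Z_a$ be the contribution of agent $a$ minus its average over the $P$ options. For a uniformly random option, $Z_a$ has mean zero and lies in an interval of length $D$. Hoeffding's lemma gives $\mathbb E\,e^{\lambda Z_a}\le e^{\lambda^2D^2/8}$. Set $\lambda=\theta/D^2$.

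Fix the agents' options one at a time, tracking
$$\Phi=\sum_Z\exp\Bigl(\lambda\sum_{a\text{ fixed}}Z_a\Bigr).$$
At each step, some option multiplies $\Phi$ by at most $e^{\lambda^2D^2/8}$.

Apart from the term for $-\sigma$, the sum $\Phi$ has the form in (U3). Here $\ln\omega_j$ is $\lambda$ times the centred contribution of the fixed agents to $c_j$, so $|\ln\omega_j|\le2n$. The evaluation involves no subtraction, so polynomially many bits give any fixed relative accuracy. We can therefore find an option that multiplies $\Phi$ by at most $e^{\lambda^2D^2/4}$.

After at most $2n$ steps, $\Phi\le(|\mathcal U|+1)e^{n\lambda^2D^2/2}$. By (U2), each statistic exceeds its average by at most
$$\frac{\ln(|\mathcal U|+1)}\lambda+\frac{n\lambda D^2}2\le\theta n.\qquad∎$$

### 4.6 From the selection to a packing

Let $Y$ be the set of items that occur as shallow items in $x$. They keep their shallow positions.

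Each deep occurrence of an item $j$ in a chosen pattern $(S,t)$ becomes a *slot*. The *range* of the slot is the $<_t$-prefix of $j$'s group that ends at $j$. Compute a maximum matching of slots to items outside $Y$, where a slot may take any item in its range.

Consider a set $\mathcal D$ of slots from one group $\Gamma$, and let $U$ be the union of their ranges. Then $U\in\mathcal U$ by (U1). When $\Gamma=A_h$, this uses Lemma 8(b) and the fact that deep items have depth greater than $K^+$.

Each slot in $\mathcal D$ is a deep occurrence of an item of $U$. Each item of $U\cap Y$ has a shallow occurrence. Hence, by (7),
$$|\mathcal D|+|U\cap Y|\le\sum_{j\in U}c_j(x)\le|U|+e(\Gamma)+\theta n.$$
That is, $|\mathcal D|\le|U\setminus Y|+e(\Gamma)+\theta n$. By the deficiency form of Hall's theorem, at most $e(\Gamma)+\theta n$ slots of $\Gamma$ are unmatched. Over all $K+1$ groups, the number $\nu$ of unmatched slots is at most $\sum_je_j+\gamma n$.

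Fill the matched slots and leave the others empty. By Lemma 7, each chosen pattern becomes a feasible bin, and these bins are disjoint. Give each remaining item its own bin. By (7), (5) and (4), the number of bins is at most
$$n-\sigma(x)+\nu\ \le\ n-\Bigl(\bar\sigma-\sum_je_j\Bigr)+2\gamma n\ \le\ n-\sigma^*+4\gamma n\ \le\ \mathrm{OPT}+7\gamma n.$$
This proves Proposition 6, and with it Theorem 2. ∎

## 5. Lower bounds

### Proof of Theorem 3

In 3-Partition we are given $3m$ integers $a_i\in(B/4,B/2)$ with sum $mB$. We must decide whether they split into $m$ triples of sum $B$. This is NP-hard even when $B$ is polynomially bounded in $m$ [12].

Make $N$ copies of the instance. In copy $r$, the number $a_i$ becomes an item of mass $a_i/B$ and direction $r/N$. By Lemma 5(d), a yes-instance has $\mathrm{OPT}=Nm$.

Now consider a no-instance. A bin of mass $1$ uses only one copy, so each copy has an item in a bin of mass at most $1-1/B$. Bins hold at most three items, so there are at least $N/3$ such bins. The total mass is $Nm$, and therefore
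$$\mathrm{OPT}\ge Nm+N/(3B).$$

With $N>(3Bm)^{1/c}$, the guarantee $\mathrm{OPT}+\mathrm{OPT}^{1-c}$ distinguishes the two cases. So does the guarantee $(1+\varepsilon)\mathrm{OPT}+p(1/\varepsilon)$ for a polynomial $p$, with $\varepsilon=1/(6Bm)$ and $N>6B\,p(1/\varepsilon)$. In both cases $N$ can be polynomial in $m$. ∎

### Proof of Theorem 4

The first three phases and their weights follow the classical constructions [8, 13]. The last two phases exploit Lemma 5(d).

Suppose an algorithm always uses at most $R\cdot\mathrm{OPT}+o(\mathrm{OPT})$ bins, where $1\le R\le2$. Let $N$ be a large multiple of 42, and put $\xi=1/(42N)$. Present three phases of items with $b_j=0$:

1. $N(N-3)$ items of mean $\xi$;
2. $N$ items of mean $\frac17+\xi$;
3. $N$ items of mean $\frac13+\xi$.

Divide these items into $N$ identical *kits*. After the three phases a kit has load $\frac1{42}-3\xi$, $\frac16-2\xi$ and $\frac12-\xi$, respectively. So the numbers of bins $m_1,m_2,m_3$ used by the algorithm after these phases satisfy, up to $o(N)$,
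$$m_1\le RN/42,\qquad m_2\le RN/6,\qquad m_3\le RN/2.\tag{8}$$

Call these $m_3$ bins *old*, and let $X$ of them have load at most $1/2$. Give the items of the three phases weights $7\xi$, $1$ and $2$. For counting only, add a dummy of load $1/2$ and weight $2$ to each of the $X$ bins.

A bin opened in phase 1 has weight at most $7$, since no weight exceeds seven times the load. A bin opened in phase 2 has integer weight below $7$, hence at most $6$. A bin opened in phase 3 has weight at most $4$. Therefore
$$\tfrac{19}6N-\tfrac12+2X\le7m_1+6(m_2-m_1)+4(m_3-m_2)=m_1+2m_2+4m_3.\tag{9}$$

**Phase 4.** Present *halves*: items of mass $1/2$ with distinct rational directions $\tau\in(0,\xi]$. A half together with earlier items of total mean $z$ has
$$\mu+\sqrt b=z+\tfrac12+\tau\bigl(\tfrac1{\sqrt2}-\tfrac12\bigr).$$
So a half fits with a kit, and the only old bins it can enter are the $X$ bins above. By Lemma 5(d), two halves share a bin only if they are identical and the bin holds nothing else.

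Continue until $N$ halves have opened new bins. Let $Y\le X$ be the number of halves placed in old bins. After the first $N$ halves, the optimum was at most $N$ and at least $N-Y$ new bins had been opened. Hence
$$m_3+N-Y\le RN+o(N).\tag{10}$$

**Phase 5.** Present an identical twin of each of the $Y$ halves placed in old bins. The optimum is at most $N+Y$: pair the twins, and pack each of the other $N$ halves with a kit.

The algorithm has its $N+2Y$ halves in distinct bins. It also has $m_3-X$ old bins that cannot take a half. Hence
$$m_3-X+N+2Y\le R(N+Y)+o(N).\tag{11}$$

Adding $(2-R)$ times (10) to (11) eliminates $Y$:
$$X\ge(3-R)\bigl(m_3-(R-1)N\bigr)-o(N).$$
Substitute this into (9). The net coefficient of $m_3$ on the right is $2R-2\ge0$, so we may apply (8). Dividing by $N$ and letting $N\to\infty$ gives
$$\tfrac{19}6-2(3-R)(R-1)\le\tfrac5{14}R+R(R-1).$$
Equivalently, $42R^2-309R+385\le0$. Thus $R\ge(309-\sqrt{30801})/84=1.5892\ldots$ ∎
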